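\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\toba}{\mathfrak B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\G}{\mathbf G}
\newcommand{\dm}{\mathbb D_m}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Rel}{\operatorname{Rel}}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{cor}[lema]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
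\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}

\title[Hopf algebras with a given Hopf coradical]
{On finite-dimensional Hopf algebras\\ with a given Hopf coradical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite-dimensional complex Hopf algebra and let $L$ be the subalgebra generated by its coradical. We prove that $H$ contains a quadratic lifting of an exterior algebra whose index is bounded in terms of $L$ alone. We then count the parameters on which such Hopf algebras of dimension at most $N$ depend. For every $L$ this number is bounded, or of order $\log N$, or asymptotic to an explicit multiple of $(\log N)^2$. As an application we obtain this trichotomy for the pointed Hopf algebras over any finite group.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the classification of finite-dimensional Hopf algebras over an algebraically closed field $\kk$ of characteristic $0$. The \emph{Hopf coradical} of such a Hopf algebra $H$ is the subalgebra $L$ generated by the coradical $H_0$. It is a group algebra when $H$ is pointed, but in general it is not even semisimple. The lifting method \cite{AS1}, in the general form given in \cite{AC}, fixes $L$ and asks one to

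\begin{enumerate}
\item[$(a)$] find the braided Hopf algebras $R$ for which $R\# L$ occurs as $\gr H$,
\item[$(b)$] find, for each $R$, the Hopf algebras $H$ with $\gr H\simeq R\# L$,
\item[$(c)$] decide which of them are isomorphic.
\end{enumerate}

When $L$ is the group algebra of an abelian group, the method has been carried out in \cite{AS2,AGI}. For non-abelian groups, many Nichols algebras are classified in \cite{HV,AHV} or discarded in \cite{A+}, and generation in degree one is the subject of the recent preprint \cite{P}. Much less is known for other $L$. Fantino and Garc\'ia \cite{FG} treated the dihedral groups $\dm$, $m=4t\geq 12$. They found infinitely many finite-dimensional Nichols algebras over each of these groups, all of them exterior algebras, and they showed that the liftings arise by deforming the quadratic relations.

Our first theorem says that, up to bounded index, this answer is valid over every $L$. It is reminiscent of Jordan's theorem on finite linear groups. The fermionic Yetter-Drinfeld modules $V$, whose Nichols algebras are braided exterior algebras, and the quadratic liftings $H(V,\beta)$, of dimension $2^{\dim V}\dim L$, are introduced in Definitions \ref{def:ferm} and \ref{def:lift}.

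\begin{mainthm}\label{thm:A}
Let $L$ be a finite-dimensional Hopf algebra. There is a constant $C(L)$ such that every finite-dimensional Hopf algebra $H$ that contains $L$ as a Hopf subalgebra, with $H_0\subseteq L$, has a Hopf subalgebra $H(V,\beta)$ of index at most $C(L)$.
\end{mainthm}

Kaplansky's tenth conjecture predicted finitely many Hopf algebras in each dimension. It was refuted by families of pointed Hopf algebras \cite{AS1,BDG,Ge}, see also \cite{EG}. Step $(c)$ thus raises the question of how large the families can be. Take $\kk=\mathbb C$. We define the \emph{number of parameters} $t(H)$ as the least transcendence degree over $\mathbb Q$ of a field of definition of $H$, and we set
$$t_L(N)=\max\{t(H):\ \dim H\leq N,\ H\text{ has Hopf coradical isomorphic to }L\}.$$
The numbers $w(L)$ and $\kappa(L)$ below are read off from the Yetter-Drinfeld modules over $L$, see Definition \ref{def:inv}.

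\begin{mainthm}\label{thm:B}
Let $L$ be a finite-dimensional complex Hopf algebra generated by its coradical. Then $0\leq\kappa(L)<\frac12$ and, as $N\to\infty$,
$$t_L(N)=\kappa(L)(\log_2N)^2+O(\log N).$$
Moreover, exactly one of the following holds.
\begin{enumerate}
\item[$(a)$] $w(L)\leq1$ and $t_L(N)$ is bounded.
\item[$(b)$] $w(L)=2$ and, for large $N$, $t_L(N)$ lies between two positive multiples of $\log N$.
\item[$(c)$] $w(L)\geq3$ and $\kappa(L)>0$.
\end{enumerate}
\end{mainthm}

The three cases come from the classification of one quadratic form, of two, and of three or more. For pointed Hopf algebras the invariants are as follows.

\begin{mainthm}\label{thm:C}
Let $G$ be a finite group.
\begin{enumerate}
\item[$(a)$] If there are non-zero fermionic modules over $\kk G$, then $w(\kk G)+1$ is the largest order of an abelian normal subgroup that acts trivially on one of them. Otherwise $w(\kk G)=0$.
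\item[$(b)$] If $G$ is abelian, then $w(\kk G)=|G|/2-1$ for $|G|$ even and $w(\kk G)=0$ for $|G|$ odd. The supremum of $\kappa(\kk G)$ over the cyclic groups is $\frac12$.
\item[$(c)$] If $m=4t\geq12$, then $\kappa(\kk\dm)=\frac14-\frac{3}{2m}$.
\end{enumerate}
\end{mainthm}

The proofs use the classification of finite Weyl groupoids \cite{CH} and Deligne's theorem on symmetric categories \cite{D}. They use no classification of Nichols algebras and do not assume generation in degree one. The theorems fall short of a classification: the constant $C(L)$ is not effective, and we do not describe the bounded part. In particular, we do not decide whether the Hopf algebras of a given dimension are finite in number up to Morita equivalence.

Section \ref{sec:prelim} fixes the notation and collects what we need on symmetric subcategories and Weyl groupoids. In Section \ref{sec:nichols} we split a large exterior algebra off $\gr H$. Section \ref{sec:lift} constructs the quadratic liftings, proves Theorem \ref{thm:A} and bounds all the other deformations. Section \ref{sec:iso} deals with isomorphism classes and contains the proofs of Theorems \ref{thm:B} and \ref{thm:C}.

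\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Throughout, $L$ is a finite-dimensional Hopf algebra. A quantity is \emph{bounded} if it has an upper bound that depends only on $L$, and $C$ stands for any such bound.

We write $\Y$ for the category of finite-dimensional left Yetter-Drinfeld modules over $L$, with braiding $c(x\ot y)=x_{-1}\cdot y\ot x_0$. It is a finite tensor category; in particular it has finitely many simple objects. We denote composition multiplicities by $[X:Y]$, primitive elements by $P(\,\cdot\,)$, and the Nichols algebra of $M\in\Y$ by $\toba(M)=T(M)/J$. Its object of minimal relations is $\Rel(M)=J/(MJ+JM)$. Our general references are \cite{EGNO,HS}.

A \emph{Hopf algebra over $L$} is a finite-dimensional Hopf algebra $H$ that contains $L$ as a Hopf subalgebra, with $H_0\subseteq L$. The iterated wedges $H_{[n]}=L\wedge\dots\wedge L$, with $n+1$ factors, form a Hopf algebra filtration. We have $\gr H\simeq R\#L$, where the \emph{diagram} $R$ is a connected graded Hopf algebra in $\Y$, cf.~\cite{AC}. Since $H_{[n]}$ is the annihilator of $(L^\perp)^{n+1}$, the dual of $\gr H$ is generated in degrees $0$ and $1$. Hence $R^*$ is generated in degree one, $P(R)=R(1)$, and every subobject $X\subseteq R(1)$ generates a copy of $\toba(X)$.

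\subsection{Symmetric subcategories}
By a \emph{symmetric subcategory} we mean a full semisimple tensor subcategory $\Sc\subseteq\Y$, closed under subquotients, on which $c^2=\id$. There are finitely many of them. By \cite{D}, $\Sc$ is equivalent to $\Rep\Gamma$ for a finite group $\Gamma$, with the super braiding defined by a central element $z$ such that $z^2=1$. The equivalence preserves dimensions, because on both sides they are the Frobenius-Perron dimensions.

An object of $\Sc$ is \emph{even} or \emph{odd} if $z$ acts on it by $1$ or by $-1$, respectively. If $X\neq0$ is even, then $\toba(X)$ corresponds to a symmetric algebra and is infinite-dimensional. If $V$ is odd, then $\toba(V)$ corresponds to an exterior algebra. Thus it has dimension $2^{\dim V}$, it is Koszul, and its defining relations form the even object
$$Q(V)=\ker(\id+c)=\im(\id-c)\subseteq V\ot V,$$
which corresponds to the symmetric square $S^2V$.

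\begin{definition}\label{def:ferm}
An object $V\in\Y$ is \emph{fermionic} if it is odd in some symmetric subcategory. We then write $\Lambda(V)=\toba(V)$.
\end{definition}

We decompose a fermionic object as $V=\bigoplus_iV_i\ot U_i$, with the $V_i$ simple and pairwise non-isomorphic. Its automorphism group is $\G=\prod_iGL(U_i)$.

\begin{lema}\label{lem:sym}
Let $\Sc$ be a symmetric subcategory, $X\in\Sc$ even and $Y,Y'\in\Sc$ odd.
\begin{enumerate}
\item[$(a)$] $\Ext^1_\Y(X,\kk)=0$ and $\Ext^1_\Y(Y,Y')=0$.
\item[$(b)$] If $Z\in\Y$ is simple and $Y'$ is a composition factor of $Z\ot Y$, then $Z$ is an even object of $\Sc$.
\end{enumerate}
\end{lema}

\begin{proof}
The even objects form the Tannakian category $\Rep\Gamma_0$, where $\Gamma_0=\Gamma/\langle z\rangle$. By de-equivariantization \cite[Section 8.23]{EGNO}, $\Y$ is the category of $\Gamma_0$-equivariant objects of a finite tensor category $\mathcal D$. Let $\Phi:\Y\to\mathcal D$ be the forgetful functor. An object is even in $\Sc$ exactly when its image under $\Phi$ is a direct sum of copies of the unit.

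In characteristic $0$ the unit of a finite tensor category has no self-extensions \cite[Thm. 2.17]{EO}. So every extension of $X$ by $\kk$ lies in $\Sc$, and hence splits. Since $\Ext^1(Y,Y')\simeq\Ext^1(Y\ot Y'^*,\kk)$, this proves $(a)$.

In $(b)$, the unit is a composition factor of $Z\ot Y\ot Y'^*$, and therefore of $\Phi(Z)$. The socle of $\Phi(Z)$ is $\Gamma_0$-stable, so $\Phi(Z)$ is semisimple. The isotypic component of the unit is $\Gamma_0$-stable too, so it is all of $\Phi(Z)$.
\end{proof}

Let $I\in\Y$ be $L$ with the adjoint action and the coaction $\Delta$. For $X\in\Y$,
\begin{equation}\label{eq:adj}
\Hom_L(X,\kk)\simeq\Hom_\Y(X,I),\qquad\beta\mapsto\big(x\mapsto x_{-1}\beta(x_0)\big).
\end{equation}
Let $I_\Sc$ be the sum of the subobjects of $I$ that are even in $\Sc$, and put $W_\Sc=I_\Sc/\kk1$.

\begin{definition}\label{def:inv}
We let $w(L)$ be the maximum of $\dim W_\Sc$ over the symmetric subcategories that have a non-zero odd object, or $0$ if there are none. For $V$ fermionic put
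$$q(V)=\tfrac12\dim\Hom_L(V\ot V,\kk)-\tfrac12\dim\Hom_\Y(V\ot V,\kk)-\dim\End_\Y V.$$
We let $\kappa(L)$ be the least number $\kappa\geq0$ such that $q(V)\leq\kappa(\dim V)^2$ for all fermionic $V$.
\end{definition}

If $V$ is odd in $\Sc$, then \eqref{eq:adj} gives
\begin{equation}\label{eq:q}
q(V)=\tfrac12\dim\Hom_\Gamma(V\ot V,W_\Sc)-\dim\End_\Gamma V.
\end{equation}

\subsection{Weyl groupoids}
We quote two results. Let $M_1,\dots,M_\theta$ be finite-dimensional simple Yetter-Drinfeld modules over a Hopf algebra with bijective antipode, such that $\toba(\bigoplus M_i)$ is finite-dimensional. Then this tuple has a Weyl groupoid with finite root system \cite[Chapter 14]{HS}. Two vertices $i\neq j$ of its Dynkin diagram are joined if and only if $c^2\neq\id$ on $M_i\ot M_j$. Secondly, by \cite{CH}, a connected Dynkin diagram of rank greater than $8$ of a Weyl groupoid with finite root system is of type $A$, $B$, $C$, $D$ or $D'$, where $D'$ is $D$ with the two ends of the fork joined. In particular, none of its vertices has more than three neighbours.

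\begin{lema}\label{lem:weyl}
Let $X,Y\in\Y$ be simple. If $\dim\toba(X\oplus Y^{\oplus8})<\infty$, then $c^2=\id$ on $X\ot Y$.
\end{lema}

\begin{proof}
Otherwise the Dynkin diagram is connected, has rank $9$, and has a vertex with eight neighbours.
\end{proof}

\section{Nichols algebras and diagrams over $L$}\label{sec:nichols}

In this section we carry out step $(a)$ up to a bounded factor, see Proposition \ref{prop:diagram}.

\subsection{Nichols algebras of semisimple Yetter-Drinfeld modules}

\begin{prop}\label{prop:ss}
Let $M\in\Y$ be semisimple, with $\dim\toba(M)<\infty$. There are a symmetric subcategory $\Sc$ and a decomposition $M=M_0\oplus F$, with $F$ odd in $\Sc$, such that the numbers
$$\dim M_0,\qquad2^{-\dim F}\dim\toba(M),\qquad[\Rel(M):Y]$$
are bounded, where $Y$ runs over the odd simple objects of $\Sc$.
\end{prop}

\begin{proof}
Let $F$ be the sum of the isotypic components of multiplicity at least $9$, and let $M_0$ be the sum of the others. There are finitely many possibilities for $M_0$, and $\toba(M_0)$ is finite-dimensional. So $M_0$, $\toba(M_0)$ and $\Rel(M_0)$ have bounded dimension.

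By Lemma \ref{lem:weyl}, $c^2=\id$ on $M\ot F$. The tensor subcategory $\Sc$ generated by $F$ is therefore finite with symmetric braiding. By \cite{D} it is a category of representations of a finite supergroup, and in such a category tensor products of simple objects are semisimple \cite{AEG}. Hence $\Sc$ is semisimple. As $\toba(F)$ is finite-dimensional, $F$ is odd.

Since $c^2=\id$ on $M_0\ot F$, multiplication gives $\toba(M_0)\ot\Lambda(F)\simeq\toba(M)$ \cite[Section 1.10]{HS}. It follows that $\toba(M)$ is presented by the relations of $\toba(M_0)$, by $Q(F)$ and by $(\id-c)(M_0\ot F)$. So $\Rel(M)$ is a quotient of
$$\Rel(M_0)\oplus Q(F)\oplus(M_0\ot F).$$
The second summand is even. By Lemma \ref{lem:sym} $(b)$, the third has no composition factor that is odd in $\Sc$, because $M_0$ has no even summand.
\end{proof}

\subsection{Arbitrary diagrams}
We reach arbitrary diagrams by degenerating them to Nichols algebras, as is done in \cite{AKM,Me}. We have to keep track of the generators created on the way.

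\begin{lema}\label{lem:deg}
Let $S$ be a finite-dimensional connected graded Hopf algebra in $\Y$, generated by $S(1)$. There is a semisimple $M\in\Y$ such that $\dim\toba(M)=\dim S$ and, for every simple $Y$,
$$[M:Y]-[\Rel(M):Y]\leq[S(1):Y]\leq[M:Y].$$
\end{lema}

\begin{proof}
Consider the beginning of the bar complex,
$$(S^+)^{\ot3}\xrightarrow{d_3}(S^+)^{\ot2}\xrightarrow{d_2}S^+\to0.$$
Let $h_1$ and $h_2$ be the multiplicities of $Y$ in its homology at $S^+$ and at $(S^+)^{\ot2}$. Then $h_1=[S(1):Y]$ and
\begin{align*}
h_1&=[S^+:Y]-[\im d_2:Y],\\
h_2-h_1&=[(S^+)^{\ot2}:Y]-[S^+:Y]-[\im d_3:Y].
\end{align*}
For a filtered morphism $d$ we have $[\im\gr d:Y]\leq[\im d:Y]$. So neither $h_1$ nor $h_2-h_1$ decreases when $S$ is replaced by the graded algebra associated to a filtration by subobjects.

We use two Hopf algebra filtrations in succession. The first is given by the powers of $\kk+P(S)$. Its associated graded Hopf algebra is generated in degree one by $P(S)$. For the second, choose a composition series $P_1\subset\dots\subset P_r$ of the new degree one part, and let the $n$-th term be the sum of the products $P_{i_1}\cdots P_{i_s}$ with $i_1+\dots+i_s\leq n$. The result inherits the previous grading, and it is generated in degree one by the semisimplification of $P(S)$.

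Repeat this pair of operations. Each round enlarges the degree one part, unless that part already contains all the primitives. So we arrive at $\toba(M)$ with $M$ semisimple, for which $h_1=[M:Y]$ and $h_2=[\Rel(M):Y]$. The lemma follows, since $h_1\geq h_1-h_2$ for the original $S$.
\end{proof}

\begin{prop}\label{prop:diagram}
Let $H$ be a Hopf algebra over $L$ with diagram $R$. There are a fermionic $V\subseteq R(1)$ and a graded Hopf subalgebra $L'\subseteq\gr H$ of bounded dimension, with $L'(0)=L$, such that
$$\gr H\simeq\Lambda(V)\#L'.$$
Here $L'$ acts on $V$ through the projection $L'\to L$ and coacts through the inclusion $L\subseteq L'$.
\end{prop}

\begin{proof}
\emph{Step 1. A large fermionic summand.} Apply Lemma \ref{lem:deg} to $R^*$, and then Proposition \ref{prop:ss}. We obtain a symmetric subcategory $\Sc$ such that $R(1)$ has boundedly many composition factors that are not odd in $\Sc$. We also obtain $\dim R\leq C\,2^{\dim R(1)}$.

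Let $N$ be the largest subobject of $R(1)$, and $R(1)/N'$ the largest quotient, all of whose composition factors are odd in $\Sc$. Both are semisimple by Lemma \ref{lem:sym} $(a)$. The socle of $R(1)/N$ has no odd factor, so it is bounded, and so is its injective hull. Thus $N$ has bounded codimension. Dually, $N'$ has bounded dimension. Let $X$ be a complement of $N\cap N'$ in $N$. It embeds in the semisimple object $R(1)/N'$, so it is a direct summand of $R(1)$. It is odd, and $\dim R\leq C\,2^{\dim X}$.

\emph{Step 2. A projection.} A retraction $R(1)\to X$ gives an embedding $X^*\subseteq R^*(1)$. The image of $Q(X^*)$ in $R^*(2)$ is even and consists of primitive elements. The subalgebra it generates maps onto its Nichols algebra, so this image is zero. We get a Hopf algebra map $\Lambda(X^*)\to R^*$, whose dual is a retraction $R\to\Lambda(X)$.

Write $A=\gr H$ and $A_X=\Lambda(X)\#L$. We have found a graded Hopf algebra projection $A\to A_X$. Hence $A=K\#A_X$, where the algebra of coinvariants $K$ is connected graded of bounded dimension.

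\emph{Step 3. The splitting.} Write $X=\bigoplus V_i\ot U_i$. The vectors $u\in U_i$ such that $\ad(V_i\ot u)$ annihilates $K$ form a subspace of bounded codimension. Let $D\subseteq A_X$ be the coefficient coalgebra of the comodule $K$; it has bounded dimension. Let $p:A_X\to X\#L$ be the projection onto degree one. Splitting each $U_i$ suitably, we obtain $X=X_0\oplus V$ in $\Y$ such that
$$\dim X_0\text{ is bounded},\qquad p(D)\subseteq X_0\#L,\qquad\ad(V)(K)=0.$$

We claim that $D\subseteq A_{X_0}$. Let $e:A_X\to A_{X_0}$ be the Hopf algebra projection that kills $V$, and let $x_n$ be the component of degree $n\geq1$ of $x\in D$. Then $p^{\ot n}\Delta^{(n-1)}(x_n)=p^{\ot n}\Delta^{(n-1)}(x)$ lies in $(X_0\#L)^{\ot n}$. So $x_n$ and $e(x_n)$ have the same image under $p^{\ot n}\Delta^{(n-1)}$. This map is injective in degree $n$, whence $x_n=e(x_n)$.

By the claim, $L'=KA_{X_0}$ is a graded Hopf subalgebra of bounded dimension. The equality $\ad(V)(K)=0$ gives $VK\subseteq KV$, and we also have $VA_X=A_XV$. So $AV$ is a Hopf ideal and $A=L'\oplus AV$. The coinvariants of the projection $A\to L'$ contain $\Lambda(V)$ and have dimension $2^{\dim V}$, so they are equal to $\Lambda(V)$. Their space of primitives $V$ is stable under $\ad L'$. Being concentrated in degree one, it is killed by the elements of positive degree.
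\end{proof}

\begin{obs}\label{obs:base}
The tensor products of copies of $V$ and $V^*$ have the same subobjects, morphisms and braidings over $L'$ as over $L$. They also have the same invariant linear forms. In particular, $V$ is fermionic over $L'$.
\end{obs}

\section{Liftings over $L$}\label{sec:lift}

\subsection{Skew-primitive maps and quadratic relations}
Let $H$ be a Hopf algebra over $L$ and $X\in\Y$. We call a linear map $s:X\to H$ \emph{skew-primitive} if, for $x\in X$ and $l\in L$,
\begin{equation}\label{eq:skew}
\Delta s(x)=s(x)\ot1+x_{-1}\ot s(x_0),\qquad\ad(l)(s(x))=s(l\cdot x).
\end{equation}
Such a map extends to a Hopf algebra map $T(X)\#L\to H$. For example, each $\beta\in\Hom_L(X,\kk)$ defines a skew-primitive map
$$\partial\beta:X\to L,\qquad\partial\beta(x)=\beta(x)1-x_{-1}\beta(x_0).$$

\begin{lema}\label{lem:even}
If $X$ is even in a symmetric subcategory, then every skew-primitive map $f:X\to H$ is of the form $\partial\beta$.
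\end{lema}

\begin{proof}
The map $f$ takes values in $H_{[1]}$ and induces a morphism $X\to R(1)$. Its image is even and has a finite-dimensional Nichols algebra, so it is zero. Thus $f(X)\subseteq L$.

Give the $L$-module $X\oplus\kk$ the coaction $x\mapsto x_{-1}\ot x_0+f(x)\ot1$, trivial on $\kk$. By \eqref{eq:skew} this is an extension of $X$ by $\kk$ in $\Y$. By Lemma \ref{lem:sym} $(a)$ it has a splitting $x\mapsto x-\beta(x)$. The splitting is $L$-linear, so $\beta\in\Hom_L(X,\kk)$. It is colinear, so $f=\partial\beta$.
\end{proof}

\begin{definition}\label{def:lift}
For $V$ fermionic and $\beta\in\Hom_L(Q(V),\kk)$, we let $H(V,\beta)$ be the quotient of $T(V)\#L$ by the relations
$$r=\beta(r)1-r_{-1}\beta(r_0),\qquad r\in Q(V).$$
\end{definition}

This is a Hopf algebra, because $Q(V)$ consists of primitive elements of $T(V)$. It depends only on $\partial\beta$. If $V$ is odd in $\Sc$, then by \eqref{eq:adj} the space of all the maps $\partial\beta$ is the $\G$-module
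$$\Fc(V)=\Hom_\Gamma(S^2V,W_\Sc)$$
of equivariant symmetric bilinear maps with values in $W_\Sc$.

\begin{prop}\label{prop:pbw}
$H(V,\beta)$ is a Hopf algebra over $L$ with diagram $\Lambda(V)$.
\end{prop}

\begin{proof}
We use the following case of \cite[Thm. 3.1]{WW}. Let $T(V)/(Q)$ be a Koszul $L$-module algebra, and let $f:Q\to L$ be $L$-linear for the adjoint action. Suppose that $f\ot\id=\id\ot f$ as maps from $(Q\ot V)\cap(V\ot Q)$ to $T(V)\#L$. Then the quotient of $T(V)\#L$ by the relations $r=f(r)$ has associated graded algebra $(T(V)/(Q))\#L$.

Take $Q=Q(V)$ and put $\gamma(r)=r_{-1}\beta(r_0)$. The invariance of $\beta$ gives $(\beta\ot\id)c_{V,Q}=\id\ot\beta$. The commutation rule of the smash product gives $\gamma\ot\id=(\id\ot\gamma)c_{Q,V}$. On the intersection, both $c\ot\id$ and $\id\ot c$ act by $-1$, so $c_{V,Q}$ and $c_{Q,V}$ act as the identity. Hence the condition holds for $f=\beta-\gamma$.

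The filtration by the degree in $V$ is thus a Hopf algebra filtration with associated graded $\Lambda(V)\#L$. Since $\Lambda(V)$ is a Nichols algebra, it coincides with the filtration by wedges.
\end{proof}

The next lemma shows that the relations can be recovered from the Hopf algebra.

\begin{lema}\label{lem:indep}
Let $V\subseteq R(1)$ be fermionic, and let $s,s':V\to H_{[1]}$ be two skew-primitive maps lifting the inclusion. Then $s$ and $s'$ induce the same map $Q(V)\to H$.
\end{lema}

\begin{proof}
For skew-primitive maps $f,g:V\to H$, define $[f,g]:V\ot V\to H$ by
$$[f,g](v\ot u)=f(v)g(u)-g(v_{-1}\cdot u)f(v_0)=\ad(f(v))(g(u)).$$
Since $c^2=\id$, this map is skew-primitive and $[g,f]=-[f,g]c$. By Lemma \ref{lem:even} it takes values in $L$.

Now let $f=s'-s$, which takes values in $L$. Then $[f,s](v\ot u)=s(f(v)\cdot u)$ lies in $s(V)\cap L=0$. So $f(V)$ acts by zero on $V$, and $[f,s]$, $[s,f]$ and $[f,f]$ vanish. Therefore $[s',s']=[s,s]$, as required.
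\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Let $V=\bigoplus V_i\ot U_i$ be as in Proposition \ref{prop:diagram}, and choose any linear lift $s:V\to H_{[1]}$. The two equations \eqref{eq:skew} hold up to error terms in $L\ot L$ and in $L$, respectively. Restricting the error terms to $V_i\ot u$, for $u\in U_i$, defines a linear map
$$U_i\to\Hom_\kk(V_i,L\ot L)\oplus\Hom_\kk(L\ot V_i,L).$$
Its kernel $U_i'$ has bounded codimension, and $s$ is skew-primitive on $V'=\bigoplus V_i\ot U_i'$.

By Lemma \ref{lem:even}, the resulting map $T(V')\#L\to H$ restricts to some $\partial\beta$ on $Q(V')$. So it factors through $H(V',\beta)$. The associated graded map is the inclusion $\Lambda(V')\#L\subseteq\gr H$. Thus $H(V',\beta)$ embeds in $H$, with bounded index. \qed

\begin{cor}
The odd part of the dimension of a Hopf algebra over $L$ is bounded. The dimension itself is bounded if and only if $0$ is the only fermionic module. This is the case when $\dim L$ is odd.
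\end{cor}

\begin{proof}
The first two assertions follow from Theorem \ref{thm:A} and Proposition \ref{prop:pbw}. A symmetric subcategory is the category of modules over a quotient of the Drinfeld double of $L$. So $|\Gamma|$ divides $(\dim L)^2$, and $z=1$ if $\dim L$ is odd.
\end{proof}

\subsection{The remaining deformations}
Bounded index does not by itself bound the number of parameters needed to recover $H$ from a Hopf subalgebra. For this we use the deformation theory of graded bialgebras, cf.~\cite{GS,MW}.

Let $A=\Lambda(V)\#L'$ be as in Proposition \ref{prop:diagram}. The grading of $\gr H$ will be called the \emph{total} grading. There is also the grading $A=\bigoplus A^j$ by the degree in $V$, with $A^0=L'$. The group $\G$ acts on $A$ by Hopf algebra automorphisms that preserve both.

Let $\mathcal T$ be the vector space of all quadruples consisting of a product, a unit, a coproduct and a counit on the space $A$, with no axioms imposed. Let $\mu_0\in\mathcal T$ be the given structure. Denote by $Z\subseteq\mathcal T$ the space of solutions of the bialgebra axioms linearized at $\mu_0$. Denote by $B\subseteq Z$ the subspace obtained from infinitesimal changes of basis, and put $\Hc=Z/B$. Each $\zeta\in Z$ defines a bialgebra $A_\zeta$ over $\kk[\epsilon]/(\epsilon^2)$. All these spaces are graded according to the shift of either degree. We write $\Hc^j$ for the part that shifts the degree in $V$ by $j$, and $\Hc_{<0}$ for the part that lowers the total degree.

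\begin{prop}\label{prop:def}
The $\G$-module $\Hc_{<0}$ embeds in
$$\Fc(V)\oplus\bigoplus_i(U_i\oplus U_i^*)^{\oplus C}\oplus\kk^{C}.$$
\end{prop}

\begin{proof}
Since $\G$ is reductive, it is enough to exhibit subquotients. We apply the previous lemmas over $L'$, as Remark \ref{obs:base} allows.

Let $\zeta\in Z^j$ with $j\leq0$, and put $E=A^0\oplus A^1$. Let $\rho(\zeta)$ consist of the unit of $\zeta$, of its product restricted to $A^0\ot E+E\ot A^0$, and of its coproduct and counit restricted to $E$.

Suppose that $\rho(\zeta)=0$. Then the inclusions of $L'$ and $V$ define a bialgebra map $T(V)\#L'\to A_\zeta$. It sends $r\in Q(V)$ to $\epsilon f_\zeta(r)$, where $f_\zeta:Q(V)\to A^{2+j}$ is skew-primitive and depends linearly and equivariantly on $\zeta$. If $f_\zeta=0$, this bialgebra map induces a trivialization of $A_\zeta$, so that $\zeta\in B$. By Lemma \ref{lem:even}, $f_\zeta=\partial\beta$ takes values in $A^0$. Therefore
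\begin{equation}\label{eq:triv}
\rho(\zeta)=0\ \text{ and }\ j\neq-2\quad\Longrightarrow\quad\zeta\in B.
\end{equation}

If $j\leq-2$, then $\rho(\zeta)=0$ for degree reasons. So $\Hc^j=0$ for $j\leq-3$, and $\Hc^{-2}$ is a subquotient of $\Fc(V)$.

If $j=-1$, then $\rho(\zeta)$ consists of linear maps
$$A^0\ot A^1\to A^0,\quad A^1\ot A^0\to A^0,\quad A^1\to A^0\ot A^0,\quad A^1\to\kk.$$
These form a sum of boundedly many copies of the $U_i^*$. By \eqref{eq:triv}, $\Hc^{-1}$ is a subquotient of that sum.

Let $j=0$. The restriction of $\zeta$ to $L'$ lies in a trivial $\G$-module of bounded dimension. If it vanishes, then $A^1\oplus\epsilon A^1$ is a self-extension of $A^1$ in the category of Hopf bimodules over $L'$. Under the equivalence with Yetter-Drinfeld modules it is a self-extension of $V$, which splits by Lemma \ref{lem:sym} $(a)$. Changing $\zeta$ by the corresponding element of $B$, we may assume that $\rho(\zeta)=0$. So \eqref{eq:triv} shows that $\Hc^0$ is a trivial module of bounded dimension.

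For $j>0$ we pass to the dual $A^*\simeq\Lambda(V^*)\#L'^*$, where $V^*$ is fermionic over $L'^*$. Transposition identifies $\Hc^j$ with the space $\Hc^{-j}$ of $A^*$. Hence $\Hc^j=0$ for $j\geq3$, and $\Hc^1$ is a sum of boundedly many copies of the $U_i$.

Finally, a class in $\Hc^2$ is determined by a map $\partial\beta:Q(V^*)\to L'^*$. Its values are combinations of the counit and of matrix coefficients of the $L'$-module $V\ot V$. They have total degree zero, because $L'$ acts through $L$. So the class lowers the total degree of $A^*$ by $2$, and raises that of $A$ by $2$. Thus $\Hc^2$ does not contribute to $\Hc_{<0}$.
\end{proof}

\begin{lema}\label{lem:normal}
Suppose that $A$, its gradings and the action of $\G$ are defined over an algebraically closed subfield $\kk'\subseteq\kk$. For every Hopf algebra $H$ over $L$ with $\gr H\simeq A$ there is $\eta\in\Hc_{<0}$ such that $H$ is defined over $\kk'(g\eta)$ for all $g\in\G$.
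\end{lema}

\begin{proof}
Choose over $\kk'$ a graded $\G$-stable decomposition $\mathcal T_{<0}=B_{<0}\oplus\Hc_{<0}\oplus N$ with $Z_{<0}=B_{<0}\oplus\Hc_{<0}$. After splitting its filtration, $H$ is given by a structure $\mu=\mu_0+\mu_1+\mu_2+\cdots$ on $A$, where $\mu_n$ lowers the total degree by $n$.

A change of basis $\id+\phi$, with $\phi$ of degree $-n$, leaves $\mu_0,\dots,\mu_{n-1}$ unchanged and adds to $\mu_n$ an arbitrary element of $B$ of degree $-n$. By induction we may assume that $\mu-\mu_0\in\Hc_{<0}\oplus N$. Let $\eta$ be its component in $\Hc_{<0}$.

In degree $-n$, the axioms express the image of $\mu_n$ under the linearized equations as a polynomial over $\kk'$ in $\mu_1,\dots,\mu_{n-1}$. The linearized equations are injective on $N$. By induction, $\mu$ is defined over $\kk'(\eta)$. The same argument applies to $g\mu$, which is isomorphic to $\mu$ and has component $g\eta$.
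\end{proof}

\section{Isomorphism classes}\label{sec:iso}

From here on $\kk=\mathbb C$ and $L$ is generated by its coradical. The Hopf algebras over $L$ are then exactly those with Hopf coradical $L$.

Fix a form of $L$ over an algebraically closed subfield $\kk_0$ of finite transcendence degree. The simple objects of $\Y$, the equivalences $\Sc\simeq\Rep\Gamma$ and the $\G$-modules $\Fc(V)$ are defined over $\kk_0$. If $b$ is a point of a $\G$-module defined over $\kk_0$, we let $t(b)$ be the least transcendence degree of $\kk_0(gb)$ over $\kk_0$, for $g\in\G$.

\subsection{Equivariant systems of quadrics}
Let $V$ be odd in $\Sc$, and put $d=\dim V$ and $W=W_\Sc$. We identify odd objects with their vectors of multiplicities, and we put
$$(a,a')=\dim\Hom_\Gamma(a\ot a',W),\qquad|a|^2=\dim\End_\Gamma a.$$
We extend these forms, and $\dim$, to real vectors. By \eqref{eq:q}, $q(a)=\frac12(a,a)-|a|^2$. By homogeneity and continuity, $q(a)\leq\kappa(L)(\dim a)^2$ for every real vector $a\geq0$.

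The proof of the next lemma follows the usual way of counting parameters for representations of quivers, cf.~\cite{K}.

\begin{lema}\label{lem:upper}
For every $b\in\Fc(V)$ we have $t(b)\leq\kappa(L)d^2+Cd$.
\end{lema}

\begin{proof}
Let $e$ be the dimension of the orbit of $b$, and let $X$ be the smallest subvariety defined over $\kk_0$ that contains this orbit. It is irreducible and $\G$-stable. By Rosenlicht's theorem \cite{R}, a dense invariant open subset of $X$ has a geometric quotient defined over $\kk_0$. This subset contains $b$, by the minimality of $X$, and the quotient has dimension $\dim X-e$. The orbit of $b$ is the fibre over its image, so it has a point that is algebraic over the field generated by that image. Hence $t(b)\leq\dim X-e$.

Let $\mathfrak g$ be the Lie algebra of $\G$. The variety of pairs $(\xi,b')\in\mathfrak g\times X$ with $\xi b'=0$ has dimension at least $\dim X+\dim\G-e$. On the other hand, the elements $\xi$ whose centralizer $\mathfrak g^\xi$ has a given dimension $n$ form a set of dimension at most $\dim\G-n+d$. Projecting the pairs to $\mathfrak g$, we obtain
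\begin{equation}\label{eq:mod}
t(b)\leq d+\max_{\xi\in\mathfrak g}\big(\dim\Fc(V)^\xi-\dim\mathfrak g^\xi\big).
\end{equation}

Fix $\xi$ and put $a_{\lambda,n}=\ker(\xi-\lambda)^n/\ker(\xi-\lambda)^{n-1}$. Decompose $V$ into blocks $V_i\ot J_p(\lambda)$, where $J_p(\lambda)$ is a Jordan block of size $p$ in $U_i$. The invariant $W$-valued pairings between $V_i\ot J_p(\lambda)$ and $V_j\ot J_{p'}(\lambda')$ form a space of dimension $(V_i,V_j)\min(p,p')$ if $\lambda+\lambda'=0$, and they vanish otherwise. A symmetric pairing is determined by its values on unordered pairs of blocks. The pairs of equal blocks contribute at most $Cd$. Therefore
$$\dim\Fc(V)^\xi\leq\tfrac12\sum_{\lambda,n}(a_{\lambda,n},a_{-\lambda,n})+Cd,\qquad\dim\mathfrak g^\xi=\sum_{\lambda,n}|a_{\lambda,n}|^2.$$

In the difference of the two sums, a term with $\lambda=0$ contributes $q(a_{0,n})$. A pair of terms $a=a_{\lambda,n}$ and $a'=a_{-\lambda,n}$, with $\lambda\neq0$, contributes
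$$(a,a')-|a|^2-|a'|^2=\tfrac12q(a+a')-\tfrac14(u,u)-\tfrac12|u|^2,\qquad u=a-a'.$$
Let $u^+$ be the vector of absolute values of the entries of $u$. The form $(\ ,\ )$ has non-negative coefficients, so this contribution is at most
$$\tfrac12q(a+a')+\tfrac12q(u^+)\leq\kappa(L)(\dim a+\dim a')^2.$$
The dimensions of all the $a_{\lambda,n}$ add up to $d$. The lemma now follows from \eqref{eq:mod}.
\end{proof}

\begin{lema}\label{lem:one}
If $\dim W\leq1$, then $t(\eta)$ is bounded for all $\eta$ in the module displayed in Proposition \ref{prop:def}.
\end{lema}

\begin{proof}
Apart from boundedly many scalars, $\eta$ consists of three kinds of data: a semi-invariant symmetric bilinear form $b$ on the $\Gamma$-module $V$, boundedly many maps $V_i\to V$, and boundedly many maps $V\to V_i$. We look for an orthogonal decomposition $V=V'\oplus V''$ of $\Gamma$-modules such that $V'$ has bounded dimension and contains the images of the first maps, while $V''$ is killed by the second. Splitting off the radical of $b$, we may treat separately the cases $b=0$ and $b$ non-degenerate. The first is immediate from semisimplicity.

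In the second case, represent the linear forms by vectors by means of $b$. It then suffices to embed a submodule $X$ of bounded dimension in a non-degenerate submodule of bounded dimension. We take $V'=X+X_1$, where $X_1$ is a $\Gamma$-stable complement of $(X\cap X^\perp)^\perp$.

Two non-degenerate symmetric forms on a $\Gamma$-module, semi-invariant for the same character, are equivalent. Indeed, they differ by a self-adjoint automorphism, which has a square root that is a polynomial in it. So, after applying an element of $\G$, the decomposition and the restriction of $b$ to $V''$ are defined over $\kk_0$. Only boundedly many coordinates of $\eta$ remain.
\end{proof}

\begin{lema}\label{lem:lower}
If $b=\partial\beta\in\Fc(V)$, then $t(H(V,\beta))\geq t(b)-C$.
\end{lema}

\begin{proof}
Take a form of $H=H(V,\beta)$ over an algebraically closed field of transcendence degree $t(H)$. The Hopf coradical is defined over that field. Adjoin $\kk_0$ and the matrix entries of the identification of the Hopf coradical with $L$, and let $\kk_1$ be the algebraic closure of the result. Its transcendence degree is at most $t(H)+C$.

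The Yetter-Drinfeld module $R(1)$ is defined over $\kk_1$, and it is isomorphic to $V$ over $\kk$. Hence there is an isomorphism $V\to R(1)$ defined over $\kk_1$. It differs from the tautological one by an element of $\G$. Its skew-primitive lifts $V\to H_{[1]}$ are the solutions of a system of linear equations over $\kk_1$. This system is solvable over $\kk$, and hence over $\kk_1$. A solution over $\kk_1$ induces an element of $\Fc(V)$ defined over $\kk_1$, which lies in the orbit of $b$ by Lemma \ref{lem:indep}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
We have $q(V)\leq\frac12d^2-\dim\End_\Y V$, and $\dim\End_\Y V\geq d^2/C$ by the Cauchy-Schwarz inequality. So $\kappa(L)<\frac12$.

\emph{Upper bounds.} Let $H$ be a Hopf algebra over $L$ with $\dim H\leq N$. Write $\gr H=\Lambda(V)\#L'$ as in Proposition \ref{prop:diagram}, so that $d\leq\log_2N$. Since $\dim L'$ is bounded, Lemma \ref{lem:normal} applies with a field $\kk'\supseteq\kk_0$ of bounded transcendence degree. The embedding of Proposition \ref{prop:def} can be chosen over $\kk'$.

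Let $b\in\Fc(V)$ be the first component of the image of $\eta$. The other components have at most $Cd+C$ coordinates. By Lemma \ref{lem:upper},
$$t(H)\leq t(b)+Cd+C\leq\kappa(L)d^2+Cd+C.$$
If $w(L)\leq1$, Lemma \ref{lem:one} shows instead that $t(H)$ is bounded. This proves $(a)$.

\emph{The leading term.} If the coordinates of $b\in\Fc(V)$ are algebraically independent over $\kk_0$, then
$$t(b)\geq\dim\Fc(V)-\dim\G\geq q(V)-Cd.$$
Suppose that $\kappa(L)>0$. By compactness there are $\Sc$ and a real vector $a\geq0$ with $\dim a=1$ and $q(a)=\kappa(L)$. Let $V$ be obtained by rounding down the entries of $\log_2(N/\dim L)\,a$. Then $\dim H(V,\beta)\leq N$ and $q(V)=\kappa(L)(\log_2N)^2+O(\log N)$. Lemma \ref{lem:lower} now gives the asymptotic formula. If $\kappa(L)=0$, the formula is just the upper bound.

\emph{The cases $(b)$ and $(c)$.} Suppose that $z\neq1$. Computing with characters, for every odd $V$ we find
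$$(V,V)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\chi_V(\gamma)^2\,\overline{\chi_W(\gamma)}\leq\dim W\cdot|V|^2.$$
Equality holds for the module $F$ induced from the sign character of $\langle z\rangle$, whose character is supported on $\{1,z\}$. By \eqref{eq:q}, it follows that $\kappa(L)>0$ if and only if $w(L)\geq3$. This proves $(c)$ and the upper bound in $(b)$.

Finally let $\dim W=2$ and $V=F^{\oplus n}$. A basis of $V$ is given by the vectors $\gamma e_i$, where $1\leq i\leq n$ and $\gamma$ runs over representatives of $\Gamma/\langle z\rangle$. Choose $w_1,\dots,w_n\in W$ whose slopes are algebraically independent over $\kk_0$. Define $b$ by making the basis orthogonal, with $b(\gamma e_i,\gamma e_i)=\gamma w_i$. Then $b\in\Fc(V)$, because $z$ acts trivially on $W$.

The determinant of $b$ is $\prod_{i,\gamma}\gamma w_i\in S^dW$, and $\G$ changes it only by scalars. So, if $gb$ is defined over an algebraically closed field containing $\kk_0$, then so are the lines $\kk w_i$. Thus $t(b)\geq n$. Taking $n$ as large as the condition $2^{n\dim F}\dim L\leq N$ allows, Lemma \ref{lem:lower} gives the lower bound in $(b)$. \qed

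\subsection{Proof of Theorem \ref{thm:C}}
$(a)$. The subobjects of $I=\kk G$ are spanned by unions of conjugacy classes. Moreover $I_\Sc$ is a subalgebra, since the product of $I$ is a morphism in $\Y$. So $I_\Sc=\kk A$ for a normal subgroup $A$.

For any normal subgroup $A$ and any $V\in\Y$, the formula for the braiding shows that $c^2=\id$ on $\kk A\ot V$ if and only if $A$ acts trivially on $V$. Hence, if $I_\Sc=\kk A$, then $A$ is abelian and acts trivially on every object of $\Sc$. Conversely, suppose that an abelian normal subgroup $A$ acts trivially on a fermionic $V$. Then $\kk A$ and $V$ generate a symmetric subcategory, in which $\kk A$ is even and $V$ is odd.

$(b)$. For $G$ abelian, the simple fermionic modules are the lines of degree $g$ on which $G$ acts by a character $\chi$ with $\chi(g)=-1$. They exist exactly when $|G|$ is even. In that case the largest kernel of such a $\chi$ has index $2$, and $(a)$ applies.

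Let $G=\langle g\rangle$ have order $2n$, and let $\chi(g)=-1$. Let $V$ be the sum of the $n$ lines with character $\chi$ and degrees $g^i$, $i$ odd. Its braiding is minus the flip, and $q(V)=\frac12n^2-\frac32n$. So $\kappa(\kk G)\geq\frac12-\frac3{2n}$.

$(c)$. We use the notation of \cite{FG}. By the classification of Nichols algebras given there, every simple fermionic module is one of the two-dimensional modules $M_{i,k}$ or $M_\ell$. The $m/4$ modules $M_{i,m/2}$, with $i$ odd, are self-dual. As representations of $\dm$ they are all isomorphic to the sum of two distinct real characters. The remaining modules are irreducible representations of $\dm$.

Write a fermionic module as $V=V'\oplus V''$, where $V'=\bigoplus_iM_{i,m/2}^{\oplus a_i}$ and $V''$ contains none of the $M_{i,m/2}$. Then $q(V)=q(V')+q(V'')$, and
\begin{align*}
q(V')&=\tfrac14(\dim V')^2-\tfrac32\sum_ia_i^2\leq\Big(\frac14-\frac3{2m}\Big)(\dim V')^2,\\
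q(V'')&\leq\tfrac18(\dim V'')^2.
\end{align*}
Since $m\geq12$, we have $\frac18\leq\frac14-\frac3{2m}$, so $\kappa(\kk\dm)\leq\frac14-\frac3{2m}$. Equality is attained when $V''=0$ and all $a_i=1$; this module is fermionic because its braiding is minus the flip. \qed

\begin{obs}
The action of $\G$ cannot be neglected in step $(c)$. For instance, rescaling the generators shows that the algebras $A_{i,n}(\lambda)$ of \cite{FG} are isomorphic for all $\lambda\neq0$. Such changes of generators should be added to the isomorphism criteria at the end of that paper, which we have not used.
\end{obs}

\end{document}
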